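\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\fin}{\hfill$//$\medskip}

\title{Lieb's ionization bound for atoms\\ with a moving nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed nucleus of charge $Z$ binds fewer than $2Z+1$ electrons. We study this bound of Lieb when the nucleus is a quantum particle whose mass is not assumed to be large. We prove it for every $Z>1/2$ if the nucleus is at least as heavy as an electron, and for every nuclear mass if $Z$ exceeds a universal constant. The second result follows from an estimate $N\leq\max\{N_0,(2-c)Z\}$ on the number of electrons, with constants independent of the mass and of the statistics.

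\noindent{\bf AMS Subject Classification: }81V45, 35J10 (26D10, 81Q10)

\noindent{\bf Keywords: }maximum ionization, finite nuclear mass, improved Hardy inequalities, localization
\end{abstract}

\section{Introduction}

A well-known theorem of Lieb \cite{L} states that if a fixed nucleus of charge $Z$ binds $N$ electrons, then
\begin{equation}
N<2Z+1.
\label{lieb}
\end{equation}
It holds for fermions and for bosons, and it is optimal for hydrogen. The finiteness of $N$ had been shown earlier in \cite{R}, \cite{Si}; see \cite{N2} for a survey.

Much more is now known for a fixed nucleus. As $Z\to\infty$ the largest value of $N/Z$ tends to $1$ for fermions \cite{LSST}, and to about $1.21$ for bosons \cite{BL}, \cite{So}. For fermions the estimate $N<1.22Z+3Z^{1/3}$ was obtained in \cite{N1}, and its leading coefficient was lowered to $1.1185$ in \cite{HPS}. The recent preprint \cite{O} gives $N\leq Z+C$ for strictly bound fermions, and \cite{Li} shows that ${\rm He}^-$ has no ground state.

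For a moving nucleus only a weaker statement than (\ref{lieb}) is obtained in \cite{L}, and we know of no published proof of (\ref{lieb}) itself. The reason is the following. Lieb's proof, which builds on an idea of Benguria, multiplies the Schr\"odinger equation by the distance from an electron to the nucleus, and controls the kinetic term by Hardy's inequality with its best constant. If the nucleus moves, its kinetic energy also acts on the multiplier, and the Hardy constant is exceeded, however large the nuclear mass may be. For a light nucleus the excess is not even small.

In this work we prove (\ref{lieb}) without treating the motion of the nucleus as a perturbation. Let $x_0\in\R^3$ be the position of a nucleus of charge $Z>0$ and mass $M>0$, and let $x_1,\ldots,x_N$ be the positions of electrons of unit mass. Writing $r_i=|x_i-x_0|$ and $r_{ij}=|x_i-x_j|$, we consider
\[
H_N=-\frac{1}{2M}\Delta_0-\frac12\sum_{i=1}^N\Delta_i-\sum_{i=1}^N\frac{Z}{r_i}
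+\sum_{1\leq i<j\leq N}\frac1{r_{ij}},\qquad E_N=\inf{\rm spec}\,H_N .
\]
The electrons may be fermions or bosons, with any finite number of spin states. We say that the nucleus {\em binds} $N$ electrons if $E_N$ is an eigenvalue after removal of the center of mass. This means that $H_N\Psi=E_N\Psi$ for some nonzero $\Psi\in H^1(\R^{3N})$ depending only on the variables $y_i=x_i-x_0$ and on the spins. One always has $E_N\leq E_{N-1}$, and by the HVZ theorem strict inequality implies binding \cite{CFKS}. Our definition also allows a ground state at the threshold $E_N=E_{N-1}$.

Our first result is:

\medskip
{\bf Theorem A (Nucleus at least as heavy as an electron)}
{\em Let $M\geq1$ and $Z>1/2$. If the nucleus binds $N$ electrons, then $N<2Z+1$.}
\medskip

The second result needs no assumption on the mass.

\medskip
{\bf Theorem B (Nucleus of arbitrary mass)}
{\em There exist universal constants $c>0$ and $N_0$ such that, for all $M>0$ and $Z>0$, binding of $N$ electrons implies
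\[
N\leq\max\{N_0,\,(2-c)Z\}.
\]
In particular, if $Z\geq N_0/2$ then (\ref{lieb}) holds for every $M>0$.}
\medskip

We add some comments on these statements.

1. Theorem A applies to every ordinary or muonic atom with its true nuclear mass. The endpoint $M=1$ includes the ions of positronium. For $Z=1$ the theorem is optimal, since two electrons are bound whatever the value of $M$ \cite{H}.

2. The constants of Theorem B do not depend on the statistics or on the number of spin states. In view of \cite{BL}, the coefficient $2-c$ cannot be replaced by $1$ in this generality.

3. We do not obtain (\ref{lieb}) for all pairs $(Z,M)$. The cases not excluded here are $N=2$ with $Z\leq1/2$, and $3\leq N\leq N_0$ with $M<1$. The constants $c$ and $N_0$ come from a compactness argument and are not explicit.

The two theorems are proved in different ways. For Theorem A we use both Lieb's multiplier $r_1$ and the multiplier $r_1^2$ of Nam \cite{N1}, together with the virial theorem; for a related use of Nam's multiplier in Hartree theory see \cite{BT}. Two improved Hardy inequalities turn this information into incompatible bounds on the product of the mean values of $r_1$ and $1/r_1$.

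For Theorem B we localize the nucleus once and then remove many electrons at the same time, so that they share the cost of the localization. This confines the electrons to a single length scale. On that scale we use multipliers which depend on the positions of the electrons alone, and on which the nuclear kinetic energy does not act.

Section 2 contains a geometric inequality for the electronic repulsion, and Section 3 the localization formulas. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{The geometry of the repulsion}

Both proofs need a lower bound for the quotient introduced in \cite{N1}. We set
\[
G_n=\sqrt{\frac{n-1}{2n}}.
\]

\begin{lemma}
Let $n\geq2$, $\epsilon\geq0$ and $z_1,\ldots,z_n\in\R^3$, the points being distinct if $\epsilon=0$. Then
\[
\sum_{i\neq j}\frac{|z_i|^2}{|z_i-z_j|+\epsilon}\geq(n-1)G_n\sum_i|z_i|-2n^2\epsilon .
\]
\label{lem:geo}
\end{lemma}
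{\em Proof.} Write $G=G_n$ and
\[
L_{ij}=\Bigl(\frac{3G}{2}-G^3\Bigr)(|z_i|+|z_j|)+4G^3\frac{z_i\cdot z_j}{|z_i|+|z_j|},
\]
the last quotient being zero if $z_i=z_j=0$. Fix a pair of points, not both zero, and put $S=|z_i|^2+|z_j|^2$, $d=|z_i-z_j|$. We claim that $S/d\geq L_{ij}$.

By homogeneity we may take $|z_i|+|z_j|=1$. Then $1\leq2S\leq2$ and
\[
L_{ij}=\frac{3G}2+G^3(2S-1)-2G^3d^2 .
\]
The arithmetic-geometric mean inequality, and the bound $t^{2/3}\geq1+(t-1)/2$ on $[1,2]$, give
\[
\frac Sd+2G^3d^2\geq\frac{3G}{2}(2S)^{2/3}\geq\frac{3G}2+\frac{3G}4(2S-1).
\]
Since $G^2\leq1/2$, the claim follows.

Next, $L_{ij}\leq\frac32G(|z_i|+|z_j|)$. Hence, if $L_{ij}>0$, we have $L_{ij}^2\leq9S/4$ and
\[
\frac{S}{d+\epsilon}\geq\frac{L_{ij}}{1+\epsilon L_{ij}/S}\geq L_{ij}-\frac94\epsilon .
\]
The inequality between the two outer terms is trivial if $L_{ij}\leq0$. Finally,
\[
\sum_{i,j}\frac{z_i\cdot z_j}{|z_i|+|z_j|}=\int_0^\infty\Bigl|\sum_ie^{-t|z_i|}z_i\Bigr|^2dt\geq0,
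\]
so the terms with $i<j$ add up to at least $-\frac14\sum_i|z_i|$. Therefore
\[
\sum_{i<j}L_{ij}\geq\Bigl(\frac32(n-1)G-nG^3\Bigr)\sum_i|z_i|=(n-1)G\sum_i|z_i|,
\]
and summation over the pairs completes the proof. \fin

For $\epsilon=0$ and $n=2,3,4$, equality holds at the vertices of a regular simplex centered at the origin.

\section{Localization of the ground state}

From now on $\Psi$ is a ground state, normalized in $L^2(\R^{3N})$, and $\av{g}=\int g|\Psi|^2dy$. Sums over spins are included in $|\cdot|^2$, so $|\Psi|^2$ is symmetric in the electrons. We denote by $Q$ the quadratic form of $H_N$. For a translation invariant function, $Q$ and the norm $\|\cdot\|$ are computed by integrating over $y$ only; on such functions $\nabla_0=-\sum_{i\geq1}\nabla_i$. We also set
\[
\Gamma(f)=\frac1{2M}|\nabla_0f|^2+\frac12\sum_{i=1}^N|\nabla_if|^2,\qquad
W_i=-\frac Z{r_i}+\sum_{j\neq i}\frac1{r_{ij}},\qquad a=\av{r_1^{-1}} .
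\]

The virial theorem for eigenfunctions of Coulomb Hamiltonians \cite{W} reads
\begin{equation}
\frac1M\|\nabla_0\Psi\|^2+N\|\nabla_1\Psi\|^2=NZa-\frac{N(N-1)}2\av{r_{12}^{-1}}.
\label{virial}
\end{equation}
The Coulomb uncertainty principle and Hardy's inequality can be applied in either of the variables $x_0$ and $x_1$. They give
\begin{equation}
\|\nabla_k\Psi\|^2\geq a^2,\qquad \|\nabla_k\Psi\|^2\geq\frac14\av{r_1^{-2}},\qquad k=0,1.
\label{unc}
\end{equation}

We need two forms of the IMS formula \cite{CFKS}. Below, $x+v$ is the configuration $x=(x_0,\ldots,x_N)$ translated by $v\in\R^3$.

\begin{lemma}
{\rm (i)} Let $f$ be real, bounded, translation invariant and locally Lipschitz on $\{r_1>0\}$, with $|\nabla f|\leq C(1+1/r_1)$. Then
\[
Q[f\Psi]-E_N\|f\Psi\|^2=\av{\Gamma(f)}.
\]
{\rm (ii)} Let $F$ be a real bounded Lipschitz function on $\R^{3(N+1)}$ such that $\int(F^2+|\nabla F|^2)(x+v)\,dv$ is bounded in $x$. Then $F\Psi\in H^1(\R^{3(N+1)})$ and
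\[
Q[F\Psi]-E_N\|F\Psi\|^2=\int\Gamma(F)|\Psi|^2dx .
\]
\label{lem:ims}
\end{lemma}
{\em Proof.} For each $k$ we have
\[
|\nabla_k(f\Psi)|^2={\rm Re}\,\nabla_k(f^2\overline\Psi)\cdot\nabla_k\Psi+|\nabla_kf|^2|\Psi|^2 .
\]
In case (i), $f\Psi$ and $f^2\Psi$ belong to $H^1$ by Hardy's inequality, and we test the eigenvalue equation with $f^2\Psi$. In case (ii) we use the same identity for $F$ and integrate first over translations. This replaces $F^2$ by $\int F^2(x+v)\,dv$, which is bounded, Lipschitz and translation invariant. We then test the equation with the product of this function and $\Psi$. \fin

Define $u\geq0$ by $\av{g(r_1)}=\int_0^\infty gu^2dr$. Thus $u(r)/r$ is the $L^2$ norm of $\Psi$ in the direction of $y_1$ and in the remaining variables. By the convexity inequality for gradients, $u\in H^1_0(0,\infty)$ and $\int u'^2dr\leq\|\nabla_1\Psi\|^2$.

The next lemma estimates the effect of removing one electron.

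\begin{lemma}
Let $M\geq1$ and set $\kappa=1+1/M$, $\nu=1+1/(NM)$. If $f=f(r_1)\geq0$ is as in Lemma \ref{lem:ims}(i), then
\begin{equation}
\frac\nu2\int_0^\infty|(fu)'|^2dr+\frac1N\av{\sum_if(r_i)^2W_i}\leq\frac\kappa2\int_0^\infty f'^2u^2dr .
\label{one}
\end{equation}
\label{lem:one}
\end{lemma}
{\em Proof.} Let $\Phi=f\Psi$, and use the coordinates $x_j-x_1$, $j\neq1$. Then
\[
Q[\Phi]-\frac12\|\nabla_1\Phi\|^2-\av{f^2W_1}
\]
is the form of $H_{N-1}$ for the nucleus and the electrons $2,\ldots,N$, including their center of mass. The function $\Phi$ has the required symmetry in these electrons. The total mass of this subsystem is $M+N-1\leq NM$, and $\sum_{j\neq1}\nabla_j\Phi=-\nabla_1\Phi$. Separating its center of mass, we see that the displayed quantity is at least
\[
E_{N-1}\|\Phi\|^2+\frac1{2NM}\|\nabla_1\Phi\|^2 .
\]
Now $E_{N-1}\geq E_N$, $\Gamma(f)=\kappa f'^2/2$ and $\|\nabla_1\Phi\|^2\geq\int|(fu)'|^2dr$. The result follows from Lemma \ref{lem:ims}(i) and the symmetry of $|\Psi|^2$. \fin

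\section{Improved Hardy inequalities and the case $M\geq1$}

Since $\nu<\kappa$, the plain Hardy inequality $\int v'^2\geq\frac14\int v^2/r^2$ does not suffice in (\ref{one}). We begin by adding remainder terms to it for $v=\sqrt r\,u$ and $v=ru$. We do so by integrating by parts against a suitable vector field; see \cite[Section 4]{BFT} for this way of obtaining remainders.

\begin{lemma}
Let $u\in H^1_0(0,\infty)$ be real, with $\int u^2dr=1$ and $b=\int ru^2dr<\infty$. Set $a=\int u^2r^{-1}dr$ and $\lambda=ab$. Then $\lambda>1$ and
\begin{align}
\int_0^\infty|(\sqrt r\,u)'|^2dr-\frac a4&\geq\frac{a}{4(\lambda-1)},\label{h1}\\
\int_0^\infty|(ru)'|^2dr-\frac14&\geq\frac1{8(\sqrt\lambda-1)}.\label{h2}
\end{align}
\end{lemma}
{\em Proof.} The Cauchy-Schwarz inequality gives $\lambda>1$. In each of the two estimates we may assume that the left hand side is finite. The boundary terms below vanish at zero, and along a sequence tending to infinity because $b<\infty$.

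The left hand side of (\ref{h1}) equals $\int ru'^2dr$. Since $\int(r-1/a)uu'dr=-1/2$, we have
\[
\frac14\leq\int ru'^2dr\int\frac{(r-1/a)^2}{r}u^2dr=\frac{\lambda-1}{a}\int ru'^2dr .
\]

The left hand side of (\ref{h2}) equals $\int(ru'+u/2)^2dr$. Let
\[
T(r)=\sqrt{r/\ell}-\sqrt{\ell/r},\qquad \ell=\sqrt{b/a}.
\]
Then $rT'\geq1$ and $\int T^2u^2dr=2(\sqrt\lambda-1)$. Moreover
\[
-\int\Bigl(ru'+\frac u2\Bigr)Tu\,dr=\frac12\int rT'u^2dr\geq\frac12,
\]
and (\ref{h2}) follows from the Cauchy-Schwarz inequality. \fin

We return to the ground state and to the function $u$ of Section 3. We write
\[
\gamma_N=2G_N-1=\sqrt{2-2/N}-1,\qquad g(\lambda)=\frac{2\lambda^2}{2\lambda-1}.
\]

\begin{proposition}
Suppose that $M\geq1$, $N\geq3$ and $N\geq2Z+1$. Then $b=\av{r_1}$ is finite, and $\lambda=ab$ satisfies
\begin{equation}
\lambda\geq\frac{2N}{N-1},\qquad\quad
\gamma_N\,g(\lambda)+\frac1{16(\sqrt\lambda-1)}\leq\frac{7N-1}{8(N+1)} .
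\label{two}
\end{equation}
\label{prop:two}
\end{proposition}
{\em Proof.} Put $n=(N-1)/2\geq Z$. Let $f^2=rh(r)$, where $h=1$ or $h=\min\{r,L\}$. Inequality (\ref{one}) holds for these unbounded functions too. To see this, apply it to $\min\{f,L'\}$ and let $L'\to\infty$. The attraction is bounded, the repulsion and the right hand side converge monotonically, and Fatou's lemma applies to the kinetic term.

Since $h$ is non-decreasing and $r_{ij}\leq r_i+r_j$,
\[
\frac{r_ih(r_i)+r_jh(r_j)}{r_{ij}}\geq\frac{h(r_i)+h(r_j)}2 .
\]
Consequently
\begin{equation}
\sum_if(r_i)^2W_i\geq(n-Z)\sum_ih(r_i)\geq0 .
\label{pos}
\end{equation}
The choice $h=1$ thus gives
\begin{equation}
\int_0^\infty|(\sqrt r\,u)'|^2dr\leq\frac\kappa\nu\cdot\frac a4 .
\label{s1}
\end{equation}
For $h=\min\{r,L\}$ we have $|f'|\leq1$, and (\ref{pos}) allows us to use Fatou's lemma as $L\to\infty$. By Lemma \ref{lem:geo}, $\sum_ir_i^2W_i\geq\gamma_Nn\sum_ir_i$. Hence
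\begin{equation}
\frac12\int_0^\infty|(ru)'|^2dr+\gamma_N\frac{nb}{\nu}\leq\frac{\kappa}{2\nu}.
\label{s2}
\end{equation}
As $\gamma_N>0$, this shows that $b<\infty$.

The quotient $\kappa/\nu$ decreases with $M$, so $\kappa/\nu\leq2N/(N+1)$. From (\ref{h1}) and (\ref{s1}) we obtain
\[
\frac1{\lambda-1}\leq\frac\kappa\nu-1\leq\frac{N-1}{N+1},
\]
which is the first inequality in (\ref{two}).

By Jensen's inequality $\av{r_{12}^{-1}}\geq1/\av{r_1+r_2}=1/(2b)$. Therefore (\ref{virial}) and (\ref{unc}) imply $\nu a^2\leq na-n/(2b)$, that is,
\[
\frac{nb}{\nu}\geq g(\lambda).
\]
Inserting this and (\ref{h2}) into (\ref{s2}) gives the second inequality in (\ref{two}). \fin

{\em Proof of Theorem A.} If $N\geq2Z+1$ then $N\geq3$, so it is enough to show that (\ref{two}) is impossible. Note that $g$ increases on $[1,\infty)$ and that $g(\lambda)>g(2)=8/3$. Both $\gamma_N$ and $B_N:=(7N-1)/(8N+8)$ increase with $N$. There are five cases.

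{\bf (a)} $N\geq9$. Here $\gamma_N\geq1/3$, so $\gamma_Ng(\lambda)>8/9>7/8>B_N$.

{\bf (b)} $6\leq N\leq8$. Here $\gamma_N>0.29$, so $\gamma_Ng(\lambda)>0.77>55/72=B_8$.

{\bf (c)} $N=5$. Here $\gamma_5>0.26$ and $g(\lambda)\geq25/8$, so $\gamma_5g(\lambda)>0.81>17/24=B_5$.

{\bf (d)} $N=4$. Here $\gamma_4>0.22$ and $g(\lambda)\geq128/39$, so $\gamma_4g(\lambda)>0.72>27/40=B_4$.

{\bf (e)} $N=3$. Here $\gamma_3>0.154$, $\lambda\geq3$ and $B_3=0.625$. If $\lambda\geq7/2$, then $g(\lambda)\geq49/12$ and $\gamma_3g(\lambda)>0.628$. If $\lambda<7/2$, then $\sqrt\lambda<15/8$ and
\[
\gamma_3g(\lambda)+\frac1{16(\sqrt\lambda-1)}>0.154\cdot\frac{18}5+\frac1{14}>0.6258 .
\]
In each case (\ref{two}) fails. \fin

\section{Nuclei of arbitrary mass}

In this section $M>0$ is arbitrary. We first choose units adapted to the mass. Let
\[
\Lambda=N+\frac1M,\qquad\alpha=\frac N\Lambda,\qquad\beta=1-\alpha,\qquad\zeta=\frac ZN .
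\]
We measure lengths in units of $\Lambda/N^2$ and energies in units of $N^4/\Lambda$. The Hamiltonian becomes
\[
-\frac\beta2\Delta_0-\frac{\alpha}{2N}\sum_i\Delta_i-\frac\zeta N\sum_i\frac1{r_i}+\frac1{N^2}\sum_{i<j}\frac1{r_{ij}} .
\]
We keep the symbols $\Psi$, $Q$, $E_n$ and $a$ for the rescaled objects. Lemma \ref{lem:ims} then holds with
\[
\Gamma(F)=\frac\beta2|\nabla_0F|^2+\frac\alpha{2N}\sum_i|\nabla_iF|^2 .
\]
By (\ref{virial}) and (\ref{unc}) we have $a^2\leq\beta\|\nabla_0\Psi\|^2+\alpha\|\nabla_1\Psi\|^2\leq\zeta a$. It follows that
\begin{equation}
\av{r_1^{-1}}\leq\zeta,\qquad\av{r_1^{-2}}\leq4\zeta^2 .
\label{apriori}
\end{equation}
Throughout the section $h$ is a fixed smooth real function, supported in the unit ball of $\R^3$, with $\int h^2=1$.

In the following lemma the electrons are removed independently of each other, the one at $x_i$ with probability $tw(x_i)$. This is a form of geometric localization; cf.\ \cite{Le}.

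\begin{lemma}
Let $F$ be as in Lemma \ref{lem:ims}(ii) and symmetric in $x_1,\ldots,x_N$, and put $\Phi=F\Psi$. Let $0<t<1$, and let $w:\R^3\to[0,1]$ be such that $\sqrt w$ is Lipschitz. Set $w_i=w(x_i)$ and
\[
{\cal V}=\frac1N\sum_iw_i\Bigl(\frac{1-t}{N}\sum_{j\neq i}\frac1{r_{ij}}-\frac\zeta{r_i}\Bigr).
\]
Then
\begin{equation}
\int{\cal V}|\Phi|^2dx+\frac\alpha2\int\Bigl(|\nabla_1(\sqrt{w_1}\,\Phi)|^2-\frac{|\nabla\sqrt{w_1}|^2}{1-t}|\Phi|^2\Bigr)dx
\leq\frac1t\int\Gamma(F)|\Psi|^2dx .
\label{many}
\end{equation}
\label{lem:many}
\end{lemma}
{\em Proof.} Let $p_i=tw_i$, and for $S\subset\{1,\ldots,N\}$ define
\[
f_S=\prod_{i\in S}\sqrt{p_i}\,\prod_{i\notin S}\sqrt{1-p_i}.
\]
Then $\sum_Sf_S^2=1$, and the IMS formula gives
\[
Q[\Phi]=\sum_SQ[f_S\Phi]-\frac\alpha{2N}\sum_i\int\frac{|\nabla\sqrt{p_i}|^2}{1-p_i}|\Phi|^2dx .
\]
The function $f_S\Phi$ has the required symmetry in the electrons outside $S$. The terms of $Q[f_S\Phi]$ which involve no electron of $S$ therefore add up to at least $E_{N-|S|}\|f_S\Phi\|^2\geq E_N\|f_S\Phi\|^2$. The sum over $S$ of all the other terms is
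\[
\frac\alpha{2N}\sum_i\|\nabla_i(\sqrt{p_i}\,\Phi)\|^2
+\int\Bigl(\frac1{N^2}\sum_{i<j}\frac{p_i+p_j-p_ip_j}{r_{ij}}-\frac\zeta N\sum_i\frac{p_i}{r_i}\Bigr)|\Phi|^2dx .
\]
We now use $p_i\leq t$ and $p_i+p_j-p_ip_j\geq(1-t)(p_i+p_j)$, apply Lemma \ref{lem:ims}(ii), and divide by $t$. \fin

Our first application shows that a highly negative ion has bounded size in the new units.

\begin{proposition}
There is a universal constant $C$ such that, if $N\geq100$ and $\zeta\leq3/5$, then
\[
\av{1_{\{r_1>R\}}}\leq CR^{-1/9},\qquad R\geq2 .
\]
\label{prop:tight}
\end{proposition}
{\em Proof.} Let $m(R)=N^{-1}\#\{i:r_i>R\}$ and $\delta=1/50$. We first prove that
\begin{equation}
\av{1_{\{m(R)\leq\delta\}}\,\frac1N\sum_{i:\,r_i\leq R}r_i}\leq CR^{2/3},\qquad R\geq2 .
\label{step}
\end{equation}
Let $\eta$ be equal to $0$ on $[0,1]$, equal to $1$ on $[2,\infty)$, and linear in between. With $s=R^{2/3}$ we define
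\[
\chi=1-\eta\Bigl(\frac1{\delta N}\sum_i\eta(r_i/R)\Bigr),\qquad F=s^{-3/2}h(x_0/s)\,\chi .
\]
Then $\chi=1$ if $m(R)\leq\delta$, and $\chi=0$ if $m(2R)\geq2\delta$. Also $|\nabla_0\chi|\leq1/(\delta R)$ and $|\nabla_i\chi|\leq1/(\delta NR)$ for $i\geq1$. Hence $\int\Gamma(F)|\Psi|^2dx\leq Cs^{-2}$.

We apply Lemma \ref{lem:many} with $t=1/100$ and
\[
w_i=\min\Bigl\{\frac{|z_i|}{10R},1\Bigr\}^2,\qquad z_i=(|x_i|-s)_+\frac{x_i}{|x_i|}.
\]
Since $|\nabla\sqrt w|\leq1/(10R)$ and $\|\Phi\|\leq1$, we obtain
\begin{equation}
\int{\cal V}F^2|\Psi|^2dx\leq Cs^{-2}.
\label{vup}
\end{equation}

We next bound ${\cal V}$ from below on the set where $F\neq0$. There $|x_0|\leq s$, so that
\[
|z_i|\leq r_i\leq|z_i|+2s,\qquad r_{ij}\leq|z_i-z_j|+2s .
\]
Moreover, at least $0.96N$ electrons have $r_j\leq2R$. Let $I=\{i:|z_i|\leq10R\}$, and let $n\geq0.96N$ be the number of its elements.

If $i\notin I$, then $r_{ij}\leq1.2\,r_i$ whenever $r_j\leq2R$. Thus $N^{-1}\sum_{j\neq i}r_{ij}^{-1}\geq0.8/r_i$, and the $i$-th term of ${\cal V}$ is non-negative.

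For $i\in I$ we keep only the repulsion from the electrons of $I$, and use Lemma \ref{lem:geo} with $\epsilon=2s$. As $n-1\geq0.95N$ and $G_n\geq0.7$, we find
\begin{align*}
(10R)^2\,{\cal V}&\geq(0.99\cdot0.95\cdot0.7-0.6)\,\frac1N\sum_{i\in I}|z_i|-4s\\
&\geq\frac1{20N}\sum_{i:\,r_i\leq R}r_i-5s .
\end{align*}
The last expression and $\chi$ are translation invariant. Inserting this bound into (\ref{vup}) and integrating over $x_0$, we conclude that the left hand side of (\ref{step}) is at most $C(s+R^2s^{-2})$. This proves (\ref{step}).

Now let $R_k=R^{(4/3)^k}$ and $m_k=m(R_k)$. By (\ref{step}) at the radius $R_{k+1}$,
\begin{align*}
\av{\min\{m_k,\delta\}-\min\{m_{k+1},\delta\}}
&\leq\av{1_{\{m_{k+1}\leq\delta\}}(m_k-m_{k+1})}\\
&\leq CR_{k+1}^{2/3}R_k^{-1}=CR_k^{-1/9}.
\end{align*}
Since $m_k\to0$ pointwise, summation over $k\geq0$ yields $\av{\min\{m(R),\delta\}}\leq CR^{-1/9}$. The proposition follows because $\min\{m(R),\delta\}\geq\delta\,m(R)$. \fin

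The last ingredient is the continuum form of the inequality that Lieb \cite{L} uses for molecules. In this form it is always strict.

\begin{lemma}
Let $\mu$ and $\rho$ be probability measures on $\R^3$, and let $U=\rho*|\cdot|^{-1}$. If $\mu$ has no atoms and $U$ is finite $\mu$-almost everywhere, then
\[
\iint\frac{d\mu(x)\,d\mu(x')}{U(x)\,|x-x'|}>\frac12 .
\]
\label{lem:strict}
\end{lemma}
{\em Proof.} We may assume that the integral is finite. For $y\in\R^3$ let $d\mu_y(x)=d\mu(x)/(U(x)|x-y|)$, so that $\int\mu_y(\R^3)\,d\rho(y)=1$. After symmetrization in $x$ and $x'$ the integral equals
\[
\frac12\int d\rho(y)\iint\frac{|x-y|+|x'-y|}{|x-x'|}\,d\mu_y(x)\,d\mu_y(x') .
\]
The quotient is at least $1$. It exceeds $2$ when $x$ and $x'$ are close to a point of ${\rm supp}\,\mu$ other than $y$, and such pairs have positive measure. Hence the integral is strictly larger than $\frac12\int\mu_y(\R^3)^2d\rho(y)\geq\frac12$. \fin

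{\em Proof of Theorem B.} Suppose that the theorem is false. Then there is a sequence of bound systems with $N\to\infty$ and $\zeta\to\zeta_*\leq1/2$. The mass, the statistics and the number of spin states may vary along the sequence. We reach a contradiction in three steps.

{\em Step 1. The limiting distribution.} Let
\[
F_0=\Bigl(\frac1N\sum_{i=1}^Nh(x_i)^2\Bigr)^{1/2}.
\]
This function does not depend on $x_0$, and it satisfies
\[
\int F_0^2(x+v)\,dv=1,\qquad\sum_i|\nabla_iF_0|^2\leq\frac1N\sum_i|\nabla h(x_i)|^2 .
\]
Thus $F_0^2|\Psi|^2dx$ is a probability measure on $\R^{3(N+1)}$, under which $y$ has the distribution $|\Psi|^2dy$. By symmetry, the probability that $|x_0|>R+1$ is
\[
\int_{\{|x_0|>R+1\}}h(x_1)^2|\Psi|^2dx\leq\av{1_{\{r_1>R\}}}.
\]
Proposition \ref{prop:tight} shows that the laws of $x_0$ and of $x_1$ are tight. The laws of the empirical measures $\mu=N^{-1}\sum_{i\geq1}\delta_{x_i}$ are then tight as well \cite[Proposition I.2.2]{Sz}. Along a subsequence, the law of $(x_0,\mu)$ converges weakly to a probability measure $P$ on $\R^3\times{\cal P}$. Here ${\cal P}$ is the Polish space of probability measures on $\R^3$ with the weak topology.

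Let $\rho_\mu$ be the conditional law of $x_0$ given $\mu$ under $P$, and put $U_\mu=\rho_\mu*|\cdot|^{-1}$. By (\ref{apriori}) and lower semicontinuity,
\begin{equation}
\int\Bigl(\int U_\mu\,d\mu\Bigr)dP\leq\zeta_*<\infty .
\label{fin}
\end{equation}

{\em Step 2. The limiting inequality.} For $\rho\in{\cal P}$ and $\epsilon,\theta>0$ consider the weight
\begin{equation}
w=\frac{\theta}{\theta+\rho*k_\epsilon},\qquad k_\epsilon(x)=(|x|^2+\epsilon^2)^{-1/2}.
\label{w}
\end{equation}
The function $1/w\geq1$ is superharmonic, and it is bounded together with its derivatives. Hence for $\phi\in H^1(\R^3)$ we have the Hardy inequality
\[
\int\bigl(|\nabla(\sqrt w\,\phi)|^2-|\nabla\sqrt w|^2|\phi|^2\bigr)
=\int\frac{|\nabla(w\phi)|^2}{w}-\frac12\int\Delta\Bigl(\frac1w\Bigr)|w\phi|^2\geq0 .
\]

Let $\chi(\mu)$ be a real bounded Lipschitz function of finitely many integrals $\int g_j\,d\mu$, where the $g_j$ are bounded and Lipschitz. We apply Lemma \ref{lem:many} with $F=F_0\chi(\mu)$ and $t\leq1/2$. Since $\nabla_0F=0$ and $\sum_i|\nabla_i\chi|^2=O(1/N)$, we have $\int\Gamma(F)|\Psi|^2dx=O(1/N)$. Therefore
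\[
\int{\cal V}\,\chi^2F_0^2|\Psi|^2dx\leq C\Bigl(t+\frac1{tN}\Bigr),
\]
where $C$ depends only on $w$ and $\chi$.

Put $K_L(x)=\min\{1/|x|,L\}$, and note that $1/|x|\leq K_L(x)+1/(L|x|^2)$. Then
\begin{align*}
{\cal V}\geq{}&(1-t)\iint w(x)K_L(x-x')\,d\mu(x)\,d\mu(x')-\zeta\int w(x)K_L(x-x_0)\,d\mu(x)\\
&-\frac LN-\frac{\zeta}{LN}\sum_i\frac1{r_i^2}.
\end{align*}
The two integrals are bounded continuous functions of $(x_0,\mu)$, and by (\ref{apriori}) the last term contributes $O(1/L)$. We let first $N\to\infty$, then $L\to\infty$, and finally $t\to0$. This gives
\[
\int\chi^2\Bigl(\iint\frac{w(x)}{|x-x'|}\,d\mu(x)\,d\mu(x')\Bigr)dP
\leq\zeta_*\int\chi^2\Bigl(\int wU_\mu\,d\mu\Bigr)dP .
\]
The choice $\chi=1$ and (\ref{fin}) show that both expressions in parentheses are integrable. The admissible functions $\chi$ form an algebra which contains the constants and generates the Borel sets of ${\cal P}$. They are therefore dense in $L^2$ of any finite Borel measure on ${\cal P}$. It follows that for $P$-almost every $\mu$,
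\begin{equation}
\iint\frac{w(x)}{|x-x'|}\,d\mu(x)\,d\mu(x')\leq\zeta_*\int wU_\mu\,d\mu .
\label{lim}
\end{equation}

{\em Step 3. The choice of the weight.} Fix a measure $\mu$ for which $\int U_\mu\,d\mu<\infty$, and for which (\ref{lim}) holds whenever $\epsilon$ and $\theta$ are rational and $\rho$ lies in a given countable dense subset of ${\cal P}$. Each weight (\ref{w}) has a positive lower bound. Hence $\mu$ has finite Coulomb energy and, in particular, no atoms.

By dominated convergence we may let $\rho\to\rho_\mu$ weakly in (\ref{lim}), and then $\epsilon\to0$. Dividing by $\theta$ we obtain
\[
\iint\frac{d\mu(x)\,d\mu(x')}{(\theta+U_\mu(x))\,|x-x'|}\leq\zeta_*\int\frac{U_\mu}{\theta+U_\mu}\,d\mu\leq\frac12 .
\]
As $\theta\to0$ this contradicts Lemma \ref{lem:strict}. \fin

\begin{thebibliography}{LSST}

\bibitem[BFT]{BFT} Barbatis G., Filippas S. and Tertikas A. A unified approach to improved $L^p$ Hardy inequalities with best constants. Trans. Amer. Math. Soc. {\bf 356} (2004) 2169-2196.

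\bibitem[BL]{BL} Benguria R. and Lieb E.H. Proof of the stability of highly negative ions in the absence of the Pauli principle. Phys. Rev. Lett. {\bf 50} (1983) 1771-1774.

\bibitem[BT]{BT} Benguria R.D. and Tubino T. Analytic bound on the excess charge for the Hartree model. arXiv:2201.13421.

\bibitem[CFKS]{CFKS} Cycon H.L., Froese R.G., Kirsch W. and Simon B. Schr\"odinger operators with application to quantum mechanics and global geometry. Springer 1987.

\bibitem[H]{H} Hill R.N. Proof that the ${\rm H}^-$ ion has only one bound state. Details and extension to finite nuclear mass. J. Math. Phys. {\bf 18} (1977) 2316-2330.

\bibitem[HPS]{HPS} Hundertmark D., Pattakos N. and Schulz M.R. On the excess charge problem of atoms. arXiv:2504.18487.

\bibitem[Le]{Le} Lewin M. Geometric methods for nonlinear many-body quantum systems. J. Funct. Anal. {\bf 260} (2011) 3535-3595.

\bibitem[Li]{Li} Liang H. Absence of binding for the helium anion. arXiv:2611.19370.

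\bibitem[L]{L} Lieb E.H. Bound on the maximum negative ionization of atoms and molecules. Phys. Rev. A {\bf 29} (1984) 3018-3028.

\bibitem[LSST]{LSST} Lieb E.H., Sigal I.M., Simon B. and Thirring W. Approximate neutrality of large-$Z$ ions. Commun. Math. Phys. {\bf 116} (1988) 635-644.

\bibitem[N1]{N1} Nam P.T. New bounds on the maximum ionization of atoms. Commun. Math. Phys. {\bf 312} (2012) 427-445.

\bibitem[N2]{N2} Nam P.T. The ionization problem in quantum mechanics. arXiv:2206.15393.

\bibitem[O]{O} OpenAI. Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms. Preprint, September 2026, github.com/openai/math.

\bibitem[R]{R} Ruskai M.B. Absence of discrete spectrum in highly negative ions. Commun. Math. Phys. {\bf 82} (1982) 457-469.

\bibitem[Si]{Si} Sigal I.M. Geometric methods in the quantum many-body problem. Nonexistence of very negative ions. Commun. Math. Phys. {\bf 85} (1982) 309-324.

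\bibitem[So]{So} Solovej J.P. Asymptotics for bosonic atoms. Lett. Math. Phys. {\bf 20} (1990) 165-172.

\bibitem[Sz]{Sz} Sznitman A.-S. Topics in propagation of chaos. Lecture Notes in Math. {\bf 1464}, Springer 1991, 165-251.

\bibitem[W]{W} Weidmann J. The virial theorem and its application to the spectral theory of Schr\"odinger operators. Bull. Amer. Math. Soc. {\bf 73} (1967) 452-456.

\end{thebibliography}
\end{document}
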